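\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{result}{A\hspace{-0.1cm}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\sur}{\operatorname{sur}}
\title{Disjoint transversals in generalized Latin squares:\\ the optimal error term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A generalized Latin square is an $n\times n$ array with no symbol repeated in a row or column. Montgomery, Pokrovskiy and Sudakov proved that if at most $(1-\eps)n$ symbols occur more than $(1-\eps)n$ times, where $\eps$ is at least a small negative power of $n$, then there are $(1-\eps)n$ disjoint transversals. We show that there are $n-O(1/\eps)$ disjoint transversals as soon as $\eps\ge C/\sqrt n$. Both the error term and the range of $\eps$ are best possible up to constant factors. We also show that every generalized Latin square with $m$ symbols has $n-O(n^2/m)$ disjoint transversals, which is tight up to the constant throughout the range $n\le m\le n^2/2$. Both results follow from one sufficient condition for the existence of $t$ disjoint transversals. The main new tool is an absorber of bounded degree and linear size which exists in every Latin square.
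\end{abstract}

\section{Introduction}
An $n\times n$ array is a \emph{generalized Latin square} of order $n$ if no symbol is repeated in any row or column. If it uses only $n$ symbols then it is a \emph{Latin square}. A \emph{transversal} is a set of $n$ cells with distinct rows, columns and symbols. The subject begins with Euler, who asked when a Latin square splits into $n$ disjoint transversals, and who knew that the addition table of $\mathbb Z_n$ has no transversal when $n$ is even. The Ryser--Brualdi--Stein conjecture predicts that one can always find $n-1$ cells with distinct rows, columns and symbols, and $n$ such cells when $n$ is odd. The first half was proved for large $n$ by Montgomery~\cite{Mont}.

Additional symbols ought to make transversals easier to find. Akbari and Alipour~\cite{AA} conjectured that $n^2/2$ symbols force a transversal, and Bar\'at and Nagy~\cite{BN} conjectured that they force a decomposition into transversals. The first conjecture was proved for large $n$ by Keevash and Yepremyan~\cite{KY} and by Montgomery, Pokrovskiy and Sudakov~\cite{MPS}. The number of symbols needed for one transversal was then lowered to $O(n\log n/\log\log n)$ by Keevash, Pokrovskiy, Sudakov and Yepremyan~\cite{KPSY}, and to $250n$ by Montgomery~\cite{Mont}. For disjoint transversals, the main result is the following.

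\begin{theorem}[Montgomery, Pokrovskiy and Sudakov~\cite{MPS}]\label{thm:MPS}
There is an $\alpha>0$ such that, for $n^{-\alpha}/\alpha\le\eps<1$, every generalized Latin square of order $n$ in which at most $(1-\eps)n$ symbols occur more than $(1-\eps)n$ times has $(1-\eps)n$ disjoint transversals.
\end{theorem}

\noindent
Kim, K\"uhn, Kupavskii and Osthus~\cite{KKKO} proved a related result, which allows some repetition within rows and columns but restricts the multiplicity of every symbol. Full decompositions were found by Alon, Spencer and Tetali~\cite{AST} when $n$ is a power of two and all multiplicities are a small fraction of $n$, and by Bowtell and Montgomery~\cite{BM} in random Latin squares (see also Hou and Zhang~\cite{HZ}). Under the hypothesis of Theorem~\ref{thm:MPS}, the known bound falls short of $n$ by a power of $n$, even when $\eps$ is constant.

In this paper we find the correct order of this shortfall. Suppose that the symbol $s$ occurs $n_s$ times. Then $t$ disjoint transversals need $tn$ cells, of which $s$ can supply at most $\min(n_s,t)$. The room to spare is measured by the \emph{surplus}
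\[
\sur(t)=\sum_s\min(n_s,t)-tn .
\]
This is never negative, and it vanishes for Latin squares. We prove that a constant surplus per row is enough.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for all $1\le t\le n$, every generalized Latin square of order $n$ with $\sur(t)\ge Cn$ has $t$ disjoint transversals.
\end{theorem}

\noindent
This gives the following form of Theorem~\ref{thm:MPS}.

\begin{corollary}\label{cor:eps}
There is a constant $C'$ such that, for $C'/\sqrt n\le\eps<1$, every generalized Latin square of order $n$ in which at most $(1-\eps)n$ symbols occur more than $(1-\eps)n$ times has at least $n-C'/\eps$ disjoint transversals.
\end{corollary}

\subsection*{The number of symbols}
Theorem~\ref{thm:main} also determines how the guaranteed number of disjoint transversals depends on the number of symbols.

\begin{corollary}\label{cor:m}
There is a constant $C'$ such that every generalized Latin square of order $n$ with $m$ symbols has at least $n-C'n^2/m$ disjoint transversals.
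\end{corollary}

\noindent
At one end of the range, $O(n)$ symbols force not just one transversal, as in~\cite{Mont}, but $n/2$ disjoint ones. At the other end, $\eps n^2$ symbols force a decomposition up to $O(1/\eps)$ transversals. Also, $(1-o(1))n$ disjoint transversals exist whenever $m/n\to\infty$.

\subsection*{Extremal examples}
A variant of Euler's example shows that these bounds are tight.

\begin{proposition}\label{prop:lower}
Let $n$ be even, and let $d\ge1$ be either at most $\sqrt n$ or an odd divisor of $n$. Then there is a generalized Latin square of order $n$, with $n-d$ symbols occurring $n$ times and $dn$ symbols occurring once, which has at most $n-n/(d+1)$ disjoint transversals.
\end{proposition}

\noindent
Here $n/(d+1)=(1+o(1))n^2/m$, and we can take $\eps=d/n$. For $n=2\cdot3^a$, letting $d$ run over the powers of $3$ shows that the error terms in both corollaries have the right order at every scale up to $m=n^2/2$. Taking $1\ll d\ll n$ shows that Theorem~\ref{thm:main} is false for every $C<1$. The case $d=n/2$ shows that the Bar\'at--Nagy conjecture itself fails when $n\equiv2\pmod 4$.

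The range of $\eps$ in Corollary~\ref{cor:eps} is also optimal. In the table of $\mathbb Z_n$, with $n$ even, choose $\lceil\eps n\rceil$ symbols and replace $\lceil\eps n\rceil$ occurrences of each by new symbols. Every transversal must use a changed cell, so there are only $o(n)$ disjoint transversals if $\eps=o(n^{-1/2})$.

\section{Proof overview}
We view the array as a $3$-partite hypergraph on the rows, columns and symbols, and we call the indices $1,\dots,t$ of the transversals \emph{labels}. The proof combines the semi-random method with absorption. It has three parts.

\subsection{Absorbers}
In a group table the entries of a transversal have a prescribed sum, so no structure can absorb every small set of leftover vertices. Montgomery's addition structure~\cite{Mont} deals with this by carrying along a small remainder which is left uncovered at the end. We use the same principle. However, we need about $n$ absorbers at once, and in the end only a bounded number of cells in each row may be wasted. So the absorbers have to be very economical.

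\begin{result}
Let $X$ be a small linear-sized set of vertices in a hypergraph which is close to a Latin square. Then there is a subgraph with bounded degrees and $O(|X|)$ edges which can absorb any balanced subset of $X$, leaving only $O(1)$ symbols uncovered.
\end{result}

\noindent
The precise statement is Lemma~\ref{lem:abs}. Its proof does not attempt to identify any algebraic structure. We record the uncovered vertices in \emph{slots}, each holding one of at most $n^{1/100}$ possible triples, and we repeatedly reduce the number of slots. The key step cancels the contents of $h$ slots against $h$ words, formed from disjoint sets of letters in a common random alphabet. Afterwards we only need to remember which letters are left, and not which word used which letter. This takes about $h\log n/\log h$ bits, which fit into fewer slots.

\subsection{Near-decompositions}
We split the labels into stages whose sizes decrease geometrically down to a constant. In each stage the semi-random method finds nearly complete matchings, and the absorbers finish them. The unused absorber edges are passed on to the next stage. This is a form of iterative absorption, which originates in~\cite{KKO,KO}.

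\begin{result}
Suppose that each label must avoid a small prescribed set of vertices, and that the degree of each vertex exceeds the number of labels requiring it by about $n-t$. If each label has a few symbols to spare, then all $t$ matchings can be found.
\end{result}

\noindent
This is Lemma~\ref{lem:core}. The stages are planned in advance through an exact fractional decomposition. This step is in the spirit of regularity boosting~\cite{GKLO}, and a similar fractional step is used in~\cite{HZ}.

\subsection{Arbitrary arrays}
If many cells contain symbols of multiplicity well below $n$, then A2 applies almost directly. Otherwise the array is close to a Latin square. We then distribute the rare symbols and the atypical rows and columns among the labels by hand, and apply A2 to the rest. This is where the surplus is used.

\section{Preliminaries}
\subsection{Basic notation}
A generalized Latin square is a $3$-partite $3$-uniform hypergraph, or \emph{$3$-graph}, whose edges are the cells. It is \emph{linear}, meaning that two edges share at most one vertex. Its vertices have three \emph{types}: rows, columns and symbols. A \emph{line} is a row or a column. A vertex set is \emph{balanced} if it has equally many vertices of each type. A \emph{triple} is a balanced set of size three, which need not be an edge.

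For a weighting $w$ of the edges, $w(v)=\sum_{e\ni v}w(e)$ is the \emph{weighted degree} of $v$. We write $\|\cdot\|$ for the maximum norm and $a=b\pm c$ for $|a-b|\le c$. The notation $a\ll b$ means that $a$ is sufficiently small in terms of $b$, with constants in a hierarchy chosen from right to left. We assume throughout that $n$ is large. In Theorem~\ref{thm:main} this is automatic, since $\sur(t)\le(n-t)n$.

\subsection{Tools}
We use the inequalities of Chernoff, Hoeffding and McDiarmid and the symmetric local lemma (see~\cite{AS}), together with the following results.

\begin{theorem}[Beck and Fiala~\cite{BF}]\label{thm:BF}
For any weighting $w$ of the edges of a $3$-graph by numbers in $[0,1]$, there is a subgraph in which every vertex $v$ has degree $w(v)\pm3$.
\end{theorem}

\begin{theorem}[Pippenger and Spencer~\cite{PS}, see also~\cite{Kahn}]\label{thm:PS}
A linear $3$-graph with maximum degree at most $D$ can be partitioned into $(1+o(1))D$ matchings, as $D\to\infty$.
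\end{theorem}

\begin{theorem}[Haxell~\cite{Hax}]\label{thm:Hax}
Let $\mathcal F_1,\dots,\mathcal F_m$ be families of $r$-element sets. Suppose that there is no nonempty $I\subseteq[m]$ for which some set of at most $(2r-1)(|I|-1)$ elements meets every member of $\bigcup_{i\in I}\mathcal F_i$. Then we can choose pairwise disjoint sets, one from each family.
\end{theorem}

\begin{lemma}[Montgomery~\cite{MontTrees}]\label{lem:template}
For every large $x$ there is a bipartite graph of maximum degree at most $100$, with classes $V_1$ and $V_2\cup V_3$ where $|V_1|=3x$ and $|V_2|=|V_3|=2x$, which has a perfect matching between $V_1$ and $V_2\cup V'$ for every $x$-element set $V'\subseteq V_3$.
\end{lemma}

\begin{theorem}[Delcourt and Postle~\cite{DP}, as stated in {\cite[Theorem 2.8]{DP2}}]\label{thm:DP}
For $r\ge2$ and $\beta\in(0,1)$ there is an $\alpha>0$ such that the following holds for all large $D$. Let $G_1$ and $G_2$ be edge-disjoint $r$-uniform hypergraphs with $V(G_1)\cap V(G_2)=V_0$, whose union has codegrees at most $D^{1-\beta}$. Suppose that $G_1$ has maximum degree at most $D$, and that the vertices of $V_0$ have degree at least $(1-D^{-\beta})D$ in $G_1$. Suppose that every edge of $G_2$ has exactly one vertex in $V_0$, and that in $G_2$ the vertices of $V_0$ have degree at least $D^{1-\alpha}$ and the others have degree at most $D$. Then $G_1\cup G_2$ has a matching covering $V_0$.
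\end{theorem}

A weighted version will be more convenient.

\begin{corollary}\label{cor:nibble}
Let $1/B\ll\xi<1$. Let $\mathcal H$ be a linear $4$-uniform hypergraph with edge weights in $[\xi/B,1/(\xi B)]$, and let $V_0$ be a vertex set meeting every edge. Suppose that each vertex of $V_0$ has weighted degree $1$, of which at least $\xi$ comes from edges with no other vertex in $V_0$. Suppose that all other vertices have weighted degree at most $1-\xi$. Then $\mathcal H$ has a matching covering $V_0$.
\end{corollary}
\begin{proof}
Let $p=\xi/10$ and $D=\xi B/2$. Mark each vertex outside $V_0$ independently with probability $p$. Consider an edge of weight $w$ with $j$ vertices outside $V_0$. If none of them is marked, put the edge in $G_1$ with probability $(1-p)^{-j}Dw$. If $j=3$ and all are marked, put it in $G_2$ with probability $Dw$.

A vertex of $V_0$ has expected degree $D$ in $G_1$ and at least $p^3\xi D$ in $G_2$. Given whether it is marked, any other vertex has expected degree at most $D$ in each graph. By linearity, these degrees are sums of independent indicators, so they deviate by more than $D^{2/3}$ with probability $\exp(-\Omega(D^{1/3}))$. Each such event is independent of all but $O(B^2)$ others. By the local lemma we can avoid all of them. Now apply Theorem~\ref{thm:DP} with $\beta=1/4$ and $D+D^{2/3}$ in place of $D$.
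\end{proof}

\section{Links}
Absorbers will be built in hypergraphs of the following kind. The tints will later record real symbols which have been replaced by artificial ones.

\begin{definition}
A \emph{$(\gamma,\mu)$-frame} is a linear $3$-partite $3$-graph with parts of size $(1\pm\gamma)n$ and minimum degree at least $(1-\gamma)n$, in which some edges have a \emph{tint}, and no vertex lies in more than $\mu$ edges of the same tint. A set of edges is \emph{rainbow} if no tint appears on it twice.
\end{definition}

In this section and the next, implicit constants may depend on $\mu$.

Fix a cubic bipartite graph $\Gamma$ of girth at least $100$ in which every connected set $S$ of at most half of the vertices has at least $\min(|S|+2,7)$ outside neighbours. Any cubic bipartite expander of sufficiently large girth will do. Call its vertices \emph{nodes} and its edges \emph{wires}, and call its two classes \emph{plus} and \emph{minus}. By K\"onig's theorem, we can give the wires types so that every node meets one wire of each type.

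For $d\in\{2,3,4\}$, form the \emph{pattern} $P_d$ by deleting $d$ minus nodes at mutual distance at least $10$, while keeping their wires. These $3d$ wires are the \emph{legs}. They end at distinct plus nodes. Let $f_d$ be the number of wires of $P_d$ minus the number of nodes. We will use the following property.
\begin{itemize}
\item[$(*)$] Deleting at most two nodes leaves $P_d$ connected, except possibly for one isolated node, which has a leg and is adjacent to two deleted nodes.
\end{itemize}
Indeed, a component with at most half of the nodes of $\Gamma$ has at most six neighbours in $\Gamma$, and so has at most four nodes. It therefore meets the legs of at most one of the $d$ minus nodes. So it has at most three neighbours and is a single node. Two such nodes would create a $4$-cycle.

A \emph{homomorphism} from $P_d$ to a frame gives each wire a vertex of the same type as its \emph{value}, so that the three values at each node form an edge. It is a \emph{link} if it is injective and these edges are rainbow. The values of the legs are the \emph{legs} of the link, and the other values form its \emph{interior}. The edges at the minus nodes are a matching covering exactly the interior. The edges at the plus nodes are a matching covering the interior and the legs. We say that the link is \emph{off} or \emph{on} when we use the first or the second matching.

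\begin{lemma}\label{lem:link}
There is an absolute constant $\gamma_0>0$ with the following property. In a $(\gamma_0,\mu)$-frame, prescribe distinct vertices of the correct types for $p\le3d-3$ legs of $P_d$. Then the number of links with these values is between $\frac12n^{f_d-p}$ and $2n^{f_d-p}$. Each vertex which is not prescribed, and each tint, appears in $O(n^{f_d-p-1})$ of them.
\end{lemma}
\begin{proof}
Call the other legs \emph{free}. We assign values node by node. If a node has $j\ge1$ wires without values when we reach it, then it has at most $((1+\gamma_0)n)^{j-1}$ choices. If $j\ge2$, then it has at least $((1-\gamma_0)n)^{j-1}$ choices.

Let $N$ be a set of nodes such that no wire inside $N$ has a value yet. Suppose that each component of $N$ has an \emph{exit}, that is, a wire with no value and with just one end in $N$. Process each component along a spanning tree, from the leaves towards the exit. Then $j\ge1$ at every node. So if $u$ wires at $N$ have no value, then the number of ways to assign them is at most
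\begin{equation}\label{eq:count}
((1+\gamma_0)n)^{u-|N|}.
\end{equation}
In particular there are at most $2n^{f_d-p}$ homomorphisms.

For a lower bound, process all of $P_d$ in such an order. We claim that the number of assignments for an initial set $N$ of nodes is $(1\pm O(\gamma_0))n^{u-|N|}$, where $u$ counts the wires at $N$ which are not prescribed and the implicit constant is absolute. In the induction we only need to consider a next node $b$ which already has values on two wires. Let $j\in\{1,2\}$ of these be unprescribed. Only $O(\gamma_0)n^j$ choices of their values fail to extend to an edge at $b$. Fix such a choice. Since $P_d-b$ is connected and has a free leg, each component of $N$ still has an exit. By \eqref{eq:count} the choice occurs in $O(n^{u-|N|-j})$ assignments. So we lose an $O(\gamma_0)$ fraction, as claimed. For small $\gamma_0$ there are thus at least $0.9n^{f_d-p}$ homomorphisms.

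Next, choose the edge at one node $a$ first and apply \eqref{eq:count} to $P_d-a$. Requiring this edge to have a given tint, or to contain a given vertex other than the one prescribed at $a$, multiplies our upper bound by $O(1/n)$. This proves the last assertion. It also lets us ignore homomorphisms in which a prescribed vertex appears at a second node.

It remains to show that, for any two nodes $a$ and $b$, only $O(n^{f_d-p-1})$ homomorphisms give them edges which \emph{clash}, meaning that they share a tint or a vertex not forced by the pattern. We choose the first two or three edges as follows.
\begin{itemize}
\item If $a$ and $b$ are adjacent, let $b$ be the minus node. Choose the edge at $a$ and then the edge at $b$. Only $O(1)$ choices at $b$ clash.
\item If they are not adjacent and $P_d-\{a,b\}$ is connected, again choose at $a$ and then at $b$. Only an $O(1/n)$ fraction of the choices at $b$ clash.
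\item Otherwise, let $c$ be the isolated node in $(*)$, and choose at $c$, $a$ and $b$ in turn. By the first case we may assume that the edges at $c$ and $a$ differ. Then the edge at $a$ avoids the vertex shared by $c$ and $b$, so only $O(1)$ choices at $b$ clash.
\end{itemize}
The nodes chosen so far carry at most two legs, since nodes with legs are not adjacent. So the remaining nodes are connected and have a free leg, and \eqref{eq:count} finishes the count.
\end{proof}

\section{Absorbers}
Fix $\alpha=1/100$. The goal of this section is the following lemma.

\begin{lemma}\label{lem:abs}
For every $\mu$ there are $K$ and $q$ such that the following holds. Let $G$ be a $(\gamma_0/2,\mu)$-frame and let $X\subseteq V(G)$ satisfy $n^{0.95}\le|X|\le n/K^2$. Then $G$ has a random rainbow subgraph $A$ with $X\subseteq V(A)$, with maximum degree at most $K$, and with at most $K|X|$ vertices and edges, such that the following hold.
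\begin{enumerate}[(i)]
\item For every balanced $W\subseteq X$, some matching in $A$ covers exactly $W\cup(V(A)\setminus X)$ apart from $q$ symbols. We call it a \emph{completion} of $W$, and say that it \emph{misses} these symbols.
\item Let $Z$ be a fixed set of at most $n/K$ symbols. With probability at least $1-\exp(-n^{\alpha})$, every balanced $W\subseteq X$ has a completion which misses no symbol of $Z$. We then say that $A$ \emph{spares} $Z$.
\end{enumerate}
\end{lemma}

We call $A$ an \emph{absorber} for $X$. Taking $W=\emptyset$ shows that $V(A)\setminus X$ consists of a balanced set and $q$ more symbols.

\subsection{Arrows and slots}
We build $A$ from $X$ by a sequence of \emph{extensions}. A vertex or tint is \emph{fresh} if it has not yet been used. An extension adds fresh vertices and a rainbow set of edges whose tints are fresh. Its \emph{size} is the number of vertices and edges added. The total size will be at most $K|X|\le n/K$, where $K$ is chosen last. So the fresh vertices, together with any $o(n)$ old ones, form a $(\gamma_0,\mu)$-frame once the edges with old tints are removed. We always apply Lemma~\ref{lem:link} in this frame. Every extension below has bounded maximum degree, and every vertex takes part in a bounded number of them.

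An \emph{arrow} from a set $W$ to a fresh set $W'$ consists of a link with legs $W\cup W''$ and a link with legs $W''\cup W'$, where $W''$ is fresh. By default the first is off and the second is on, so that all the fresh vertices are covered. \emph{Firing} the arrow switches both links. This covers $W$ and uncovers $W'$. Lemma~\ref{lem:link} provides the following arrows.
\begin{itemize}
\item From a triple, or a union of two triples, to a fresh triple. Here $W''$ is a triple.
\item From three symbols, or from a triple with three further symbols, to three fresh symbols. Here $W''$ consists of three rows and three columns.
\end{itemize}
In a \emph{random arrow}, the two links are chosen uniformly in turn. It contains any given fresh vertex or tint with probability $O(1/n)$.

Concatenating arrows gives an arrow of size $O(|W|)$ from any nonempty balanced set $W$ to a fresh triple. A chain of arrows $T\to T_1\to T_2\to\cdots$ gives \emph{copies} of a triple $T$, or of a set $T$ of three symbols. If $T$ is uncovered, then we can cover it and uncover any one copy instead.

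A \emph{slot} is a family of disjoint triples, and different slots will be disjoint. An extension \emph{absorbs} a set $W$ of old vertices \emph{into} some new slots if it has a matching covering exactly $W$ and its fresh vertices, apart from at most one triple in each new slot. It \emph{replaces} some old slots by the new ones if it absorbs every set consisting of at most one triple from each old slot.

\begin{lemma}\label{lem:table}
Let $T_1,\dots,T_\ell$ be disjoint triples and let $\mathcal F$ be a family of subsets of $[\ell]$. There is an extension of size $O(\ell|\mathcal F|)$ which absorbs $\bigcup_{i\in S}T_i$, for every $S\in\mathcal F$, into one slot with at most $|\mathcal F|$ triples.
\end{lemma}
\begin{proof}
Make a copy $T_{i,S}$ of each $T_i$ for each $S\in\mathcal F$. For each nonempty $S\in\mathcal F$, add an arrow from $\bigcup_{i\in S}T_{i,S}$ to a fresh triple. These fresh triples form the slot.
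\end{proof}

\begin{lemma}\label{lem:sort}
Let $X_0$ be a set of $x\ge\sqrt n$ old vertices. There is an extension of size $O(x)$ which absorbs every balanced subset of $X_0$ into $O(x)$ slots of one triple each.
\end{lemma}
\begin{proof}
Add a fresh matching $M$ with $x$ edges. If the set to be absorbed has $w$ vertices of each type, use only $w$ edges of $M$. Then exactly $x$ vertices of each type in $X_0\cup V(M)$ need to be covered.

Take the graph from Lemma~\ref{lem:template}. Identify the rows in $X_0\cup V(M)$ with vertices of $V_3$, and delete the rest of $V_3$. Identify $V_2$ with fresh rows, and $V_1$ with disjoint pairs consisting of a fresh column and a fresh symbol. Each edge of the graph is now a triple. Add an arrow from it to a fresh triple, which forms a new slot. Firing the arrows of the matching from Lemma~\ref{lem:template} covers the required rows, as well as $V_1$ and $V_2$. Do the same for the other two types.
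\end{proof}

\subsection{Reducing many slots}

\begin{lemma}\label{lem:halve}
Any $m\ge n^{0.9}$ slots of one triple each can be replaced by at most $m/2$ such slots, using an extension of size $O(m)$.
\end{lemma}
\begin{proof}
We choose large constants $K_1,\ell,d,\Delta$ in this order. Apply Lemma~\ref{lem:table} to groups of at most $\ell$ slots, to get $m'=\lceil m/\ell\rceil$ slots with at most $2^\ell$ triples each.

Let $p=K_1m'/n\ge n^{-0.11}$, and put each fresh vertex in a set $X'$ with probability $p$. By McDiarmid's inequality we can fix an outcome with the following properties. First, $pn\le|X'|\le4pn$. Second, every vertex lies in at least $p^2n/2$ edges whose other two vertices are in $X'$. Third, every tint is on $O(p^2n)$ edges with two vertices in $X'$. Add $X'$ to the structure, together with $O(pn)$ fresh vertices which enlarge it to a balanced set $X''$.

An \emph{outlet} for a triple $T$ consists of a random arrow from $T$ to a triple $T'$ and, for each $v\in T'$, a uniformly random edge through $v$ with its other two vertices in $X'$. A given vertex of $X'$ is used with probability at most
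\[
O(1/n)\cdot|X'|\cdot\frac{2}{p^2n}=O\Big(\frac1{pn}\Big),
\]
where the constant does not depend on $K_1$ or $\ell$. Similarly, a given old tint is used with probability $O(1/n)$.

Make $d$ outlets for every triple in the $m'$ slots, one at a time. Condition each outlet on the event that its last three edges are disjoint, keep the structure rainbow, and avoid all vertices of $X'$ which are already in $\Delta$ outlets. This event fails with probability at most $o(1)+O(1/K)+O(d2^\ell/\Delta)\le1/2$.

If $K_1$ is large then, given the past, an outlet meets a fixed set of $11i$ vertices of $X'$ with probability at most $i/(2m')$. So the probability that, for some $i\le m'$, some $11i$ vertices of $X'$ meet all the outlets of some $i$ triples is at most
\[
\sum_{i=1}^{m'}\binom{2^\ell m'}{i}\binom{|X'|}{11i}\Big(\frac{i}{2m'}\Big)^{di}<1,
\]
provided $d$ is large. Fix outlets for which this does not happen. Each outlet uses a balanced set of six vertices of $X'$. By Theorem~\ref{thm:Hax}, any $m'$ or fewer of the triples have outlets for which these sets are disjoint. Using them covers the triples and leaves a balanced subset of $X''$ uncovered. Lemma~\ref{lem:sort} absorbs this into $O(K_1m/\ell)\le m/2$ slots.
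\end{proof}

\subsection{Reducing a bounded number of slots}

\begin{lemma}\label{lem:gain}
There is a constant $h$ such that any $h$ slots with at most $n^\alpha$ triples each can be replaced by at most $h/2$ such slots, using an extension of size $O(n^{2\alpha})$.
\end{lemma}
\begin{proof}
Let $\eta=\alpha/100$ and $\ell=\lceil4\log n/\log(2h)\rceil$. Take $h$ large, so that in particular $100^\ell\le n^\eta$. Give each triple $T$ in the slots its own set of $\lceil n^{15\eta}\rceil$ positive even integers, called its \emph{times}, using the smallest integers available. Make a copy $T_\tau$ of $T$ for each of its times $\tau$. Let $G'$ be the frame formed by the fresh vertices and these copies.

\smallskip\noindent\textbf{Letters.}
Consider the multigraph on the triples of $G'$ in which each link with pattern $P_2$ joins its two triples of legs. By Lemma~\ref{lem:link}, all degrees lie between $n^{f_2-3}$ and $4n^{f_2-3}$. So the stationary distribution of the random walk gives each triple probability between $n^{-3}/8$ and $8n^{-3}$. A \emph{letter} is a stationary random walk, run until the last of all the times. Two steps of the walk form an arrow, so its positions at even times are copies of its starting triple.

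We take the following independent letters. There are $200$ \emph{alphabets}, each consisting of $\ell$ \emph{layers} of $2h$ \emph{small} letters. In addition, each slot has its own $\lceil n^{7\eta}\rceil$ \emph{large} letters. The walks have at most $n^{2\alpha}$ steps in total. So with high probability their links have distinct tints, avoid the copies $T_\tau$, and are disjoint except for the triples shared by consecutive steps.

A \emph{word} in an alphabet is a choice of one letter from each layer. A \emph{stock} is a choice of $h$ letters from each layer. There are $(2h)^\ell\ge n^4$ words, and at most $2^{2h\ell}=n^{O(1)}$ stocks.

\smallskip\noindent\textbf{Routes.}
A \emph{route} from a triple $T$ through triples $a_1,\dots,a_\ell$ to a triple $y$ is a sequence of $2\ell-1$ links in $G'$ with leg sets
\[
T\cup a_1\cup\sigma_1,\quad\sigma_1\cup\sigma_1',\quad\sigma_1'\cup a_2\cup\sigma_2,\quad\sigma_2\cup\sigma_2',\quad\dots,\quad\sigma_{\ell-1}'\cup a_\ell\cup y,
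\]
which are otherwise disjoint and together are rainbow. Its \emph{interior} consists of its vertices outside $T,a_1,\dots,a_\ell,y$. Turning on the even-numbered links covers just the interior, and turning on the odd-numbered links covers the whole route. Put $\Lambda=n^{\ell(f_3-6)+(\ell-1)(f_2-3)}$. Applying Lemma~\ref{lem:link} to one link at a time gives the following.
\begin{enumerate}[(R1)]
\item If $T,a_1,\dots,a_\ell$ are disjoint, then there are at least $4^{-\ell}\Lambda$ routes from $T$ through $a_1,\dots,a_\ell$.
\item If $T$ and all but one of $a_1,\dots,a_\ell,y$ are specified, then there are at most $4^\ell\Lambda$ routes. At most $O(\ell)4^\ell\Lambda/n$ of them contain a given interior vertex or a given tint.
\end{enumerate}
For (R2), work from both ends towards the unspecified triple.

Fix $T$, one of its times $\tau$, and an alphabet. Consider the routes from $T_\tau$ through the positions at time $\tau$ of the letters of a word. Give each of them weight $(2h)^{-\ell}\Lambda^{-1}$. Let $\phi(y)$ be the total weight of those ending at $y$. Let $\psi(y)$ be the total weight of the ordered pairs of them which end at $y$ and share an interior vertex or a tint, where the weight of a pair is the product of the weights.

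By (R2), pairs of routes with the same word have total weight at most $16^\ell n^{-4}$. For two different words, reveal all the letters except one which is only in the second word. Its position takes each value with probability at most $8n^{-3}$. So (R2) gives
\begin{align*}
\E\sum_y\phi(y)^2&\le16^\ell n^{-4}+8\cdot16^\ell n^{-3}\le n^{\eta-3},\\
\E\sum_y\psi(y)&\le16^\ell n^{-4}+O(\ell^2)16^\ell n^{-4}\le n^{\eta-4}.
\end{align*}
Call $\tau$ \emph{good} for the alphabet if $T_\tau$ and the positions of its letters at time $\tau$ are disjoint, and
\[
\sum_y\phi(y)^2\le n^{3\eta-3},\qquad\sum_y\psi(y)\le n^{3\eta-4}.
\]
This fails with probability at most $n^{-\eta}$. So, with probability at least $1-2n^{-\eta}$, at least half of the times of $T$ are good for the alphabet. The alphabets are independent and $(2n^{-\eta})^{200}=O(n^{-2\alpha})$. Hence, with high probability, every $T$ has an alphabet for which at least half of its times are good. Assign such an alphabet to $T$.

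\smallskip\noindent\textbf{Useful endpoints.}
Let $\tau$ be a good time for $T$ and let $P$ be a stock in its alphabet. Let $\phi_P(y)\le\phi(y)$ count only the routes whose words lie in $P$. By (R1), $\sum_y\phi_P(y)\ge8^{-\ell}\ge n^{-\eta}$. Call $y$ \emph{useful} for $P$ if
\[
\phi_P(y)\ge n^{-3-2\eta},\qquad\phi(y)\le n^{-3+5\eta},\qquad\psi(y)\le n^{-6.5}.
\]
The triples failing the first condition contribute at most $2n^{-2\eta}$ to $\sum_y\phi_P(y)$, and those failing the second contribute at most $n^{-2\eta}$. At most $n^{2.5+3\eta}$ triples fail the third, so those failing only the third contribute at most $n^{8\eta-0.5}$. Therefore at least $n^{3-6\eta}/2$ triples are useful.

The large letters are independent of the small ones. So, with probability $1-\exp(-\Omega(n^\eta))$, one of the large letters of the slot of $T$ is at a useful triple at time $\tau$. With high probability this holds for all $T$, $\tau$ and $P$. Fix letters with all the properties above, and add their links to the structure.

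\smallskip\noindent\textbf{Choosing routes.}
For each $T$ we go through its good times $\tau$, adding at most one route from $T_\tau$ at each. A route \emph{serves} the stocks which contain its word. Pick a large letter of the slot of $T$ at random, let $y$ be its position at time $\tau$, and pick a uniformly random route ending at $y$, if there is one.

Fix a stock $P$. With probability at least $n^{-7\eta}/2$, the triple $y$ is useful for $P$. Given this, the route serves $P$ with probability $\phi_P(y)/\phi(y)\ge n^{-7\eta}$. Also, it contains any given interior vertex or tint with probability at most $\sqrt{\psi(y)}/\phi(y)\le n^{2\eta-1/4}$. Only $O(n^{2\alpha})$ vertices and tints of $G'$ have been used. So, with probability at least $n^{-14\eta}/3$, the route serves $P$ and its interior and tints are fresh.

We can therefore add a route which serves at least an $n^{-14\eta}/3$ fraction of the stocks not yet served for $T$. After $n^{15\eta}/2$ good times, all stocks are served. Each position of a letter lies in at most one route, so the degrees stay bounded.

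\smallskip\noindent\textbf{Absorbing.}
Suppose that at most one triple in each slot is uncovered. Initially the starting triples of all the letters are also uncovered. Treat the slots in turn. When we reach an uncovered triple $T$, fewer than $h$ letters of each layer have been used, so some stock of its alphabet is unused. Take a route serving this stock, say from $T_\tau$. Fire arrows to move $T$, the letters of the word, and the large letter to their copies at time $\tau$. Then switch the route to cover these copies.

At the end, only the starting triples of the unused letters are uncovered. There are $400h\ell=O(h\log n/\log h)$ small letters. Applying Lemma~\ref{lem:table} to groups of $\lfloor\alpha\log_2n\rfloor$ of them gives at most $h/4$ slots. Each old slot uses at most one large letter. So, for a group of ten old slots, the set of unused large letters has at most $(\lceil n^{7\eta}\rceil+1)^{10}\le n^\alpha$ possibilities. Lemma~\ref{lem:table} absorbs these into $\lceil h/10\rceil$ further slots. The total size is $O(n^{2\alpha})$.
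\end{proof}

\subsection{Proof of Lemma~\ref{lem:abs}}
Apply Lemma~\ref{lem:sort} to $X$. Apply Lemma~\ref{lem:halve} until fewer than $n^{0.9}$ slots remain, and then Lemma~\ref{lem:gain} until at most $h$ remain. The total size so far is $O(|X|)+O(n^{0.9+2\alpha})=O(|X|)$. Add empty slots so that there are exactly $h$. To each slot add the vertex set of a fresh edge as one more triple. By using or omitting this edge, we can arrange that exactly one triple in each slot is uncovered.

Give each slot three fresh symbols. For each triple $T$ in the slot, make $\lceil n^{2\alpha}\rceil$ pairs, each consisting of a private copy of $T$ and a private copy of these three symbols. Finally, add a random arrow from each pair to three fresh symbols. Firing one of these arrows for each slot gives a completion, which misses $q=3h$ symbols.

Given the past, each of the final arrows contains a symbol of $Z$ with probability $O(1/K)\le1/2$. So, with probability at least $1-2hn^\alpha2^{-n^{2\alpha}}$, every $T$ has an arrow avoiding $Z$. This proves (ii).\qed

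\section{Near-decompositions into matchings}
Given $B$ and $t$, we split $[t]$ into consecutive \emph{stages} $I_1,\dots,I_J$ of sizes $B_1,\dots,B_J$. Here $B_j=2^{j-1}B$ for $j<J$, and $J$ is as large as possible subject to $B_J\ge t/2$. Note that $B_{j-1}\le B_j\le8B_{j-1}$.

In the next lemma, each symbol is declared either \emph{tight} or \emph{loose}. The lines and the tight symbols are the \emph{main} vertices.

\begin{lemma}\label{lem:core}
For every positive integer $\mu$ there is a $\zeta>0$ such that, for every $0<\gamma\le\zeta$ and with $\eps=\zeta\gamma$, there are integers $q$, $k_0$ and $B\ge1/\eps$ for which the following holds. Let $k_0\le k\le\eps n$ and $t=n-k$. Let $G$ be a subgraph of a generalized Latin square of order $n$, with at least $(1-\eps)n$ rows and at least $(1-\eps)n$ columns. Let $Z_1,\dots,Z_t$ be sets of main vertices, and put $z_v=|\{i:v\in Z_i\}|$. Suppose that the following hold.
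\begin{enumerate}[(a)]
\item Each $|Z_i|\le\eps n$. For each $j$, every line lies in at most $\eps B_j$ of the sets $Z_i$ with $i\in I_j$, and every tight symbol lies in at most $3\gamma B_j$ of them.
\item Every main vertex $v$ has degree $t-z_v+(1\pm\zeta)k$.
\item There are equally many rows and columns outside each $Z_i$.
\item One of the following holds.
\begin{itemize}
\item \emph{Tight case:} all symbols are tight, and outside each $Z_i$ there are exactly $q$ more symbols than rows.
\item \emph{Loose case:} $G$ has all $n^2$ cells, at least $n^2/\mu$ of them have loose symbols, and every loose symbol has degree at most $(1-\gamma)n$.
\end{itemize}
\end{enumerate}
Then $G$ has edge-disjoint matchings $M_1,\dots,M_t$ such that $M_i$ avoids $Z_i$ and covers every line outside $Z_i$.
\end{lemma}

The rest of this section proves the lemma. Take $q$ and $K$ from Lemma~\ref{lem:abs} for the parameter $2\mu$, with $K$ also large in terms of $\mu$ and $q$. Choose
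\[
1/k_0\ll1/B\ll\delta\ll\gamma\le\zeta\ll\nu\ll\rho\ll1/K,\qquad\text{and put}\quad\theta=\sqrt\zeta\,\delta .
\]
Implicit constants may now depend on $\nu$, $\rho$, $K$ and $\mu$, but not on $\zeta$ or anything to its left. Every main vertex has degree at least $(1-4\gamma)n$, so there are at most $2n$ tight symbols.

\subsection{Frames and fractional corrections}
We first find a $(10\gamma^{1/4},2\mu)$-frame $G^*$ whose edges are edges of $G$, which contains all but $\sqrt\gamma n$ of the main vertices, and whose rainbow matchings are matchings of $G$. In the tight case we take $G^*=G$.

In the loose case, let there be $n-\omega$ tight symbols, and let $u$ be the sum of $n-d_G(s)$ over them. By (a) and (b), $u\le3\eps n^2$. There are $\omega n+u$ loose cells, so $\omega\ge n/(2\mu)$. Delete the lines from which more than $\sqrt\gamma n$ tight symbols are absent. There are at most $\sqrt\gamma n$ of these, and every other line keeps $\omega\pm\sqrt\gamma n$ loose cells. Split each loose symbol into at most $2\mu$ symbols of degree at most $\omega$. By Theorem~\ref{thm:PS}, the remaining loose cells can then be partitioned into at most $\omega+2\sqrt\gamma n$ matchings. These contain at least $\omega n-2\sqrt\gamma n^2$ cells, so at most $4\gamma^{1/4}n$ of them have fewer than $(1-\gamma^{1/4})n$ cells. Discard those. Give each of the others a new \emph{artificial} symbol, and let the tint of a cell be its original loose symbol. Together with the tight cells this gives $G^*$.

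Call a function on a set of main vertices \emph{consistent} if its sums over the rows and over the columns agree and, in the tight case, also agree with its sum over the symbols. The weighted degrees of any edge weighting are consistent. Conversely, we have the following.

\begin{claim}\label{cl:boost}
Let $G'\subseteq G$ contain all but $\rho n$ main vertices, each with degree at least $(1-3\rho)n$. For any consistent function $\beta$ on these vertices, there is a real weighting $w$ of $E(G')$ with $\|w\|\le K\|\beta\|/n$ and with $w(v)=\beta(v)$ for all main vertices $v$ of $G'$.
\end{claim}
\begin{proof}
First spread $\beta(s)$ evenly over the edges at each tight symbol $s$. The remaining demand is zero on the symbols, and has the same sum over the rows as over the columns. In the tight case this sum is zero. In the loose case make it zero by adding a constant weight to the loose edges, of which there are at least $n^2/(2\mu)$.

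Let $\beta'$ be the demand which now remains, so that $\|\beta'\|\le20\mu\|\beta\|$. Add $(\beta'(r)+\beta'(c))/n$ to the edge in row $r$ and column $c$. The edges at any main vertex miss at most $3\rho n$ lines of each other type. So the demand left is consistent and has norm at most $6\rho\|\beta'\|\le\|\beta\|/2$. Iterate and sum.
\end{proof}

\subsection{Placing the absorbers}
Call a set $Y\subseteq V(G)$ \emph{$\lambda$-thin} if it has at most $\lambda n$ main vertices, and every line lies in at most $\lambda n$ edges with a loose symbol in $Y$. Then every vertex lies in at most $2\lambda n$ edges which have another vertex in $Y$.

By choosing edges at random with probability $\rho$, fix a set $Q\subseteq E(G)$ which has degree at least $\rho n/2$ at every main vertex, and at most $2\rho n$ at every vertex of $G$ or $G^*$.

For $i=1,\dots,t$ in turn, we will choose an absorber $A_i$ and sets $X_i\subseteq U_i\subseteq V(G)\setminus Z_i$, where $U_i$ is $20K\delta$-thin. We write $Y_i=U_i\cup Z_i$, which is $2\eps$-thin. Suppose that we have reached $i\in I_j$.

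Call a vertex \emph{overloaded} if it already lies in at least $20K\delta B_j/\nu$ of the sets $U_{i'}$ with $i'\in I_j$. By averaging, the overloaded vertices form a $\nu$-thin set.

If $j\ge2$, then for a main vertex $v$ and $i'\in I_{j-1}$, let $c(v,i')$ be the number of edges in the absorbers of stage $j$ so far which contain $v$ and another vertex of $Y_{i'}$. Put $\Phi(v)=\sum_{i'\in I_{j-1}}2^{c(v,i')/K}$. Call an edge $e\ni v$ \emph{expensive} if the terms for which $e\setminus\{v\}$ meets $Y_{i'}$ sum to more than $4\eps\Phi(v)/\nu$. Each $v$ makes at most $\nu n$ edges expensive.

Call an edge \emph{forbidden} if it is expensive, contains an overloaded vertex, or lies in an earlier absorber. There are at most $7\nu n^2$ forbidden edges. So at most $21\sqrt\nu n$ vertices of $G^*$ lie in $\sqrt\nu n$ or more of them, and we call these vertices \emph{poor}. Let $D_i$ consist of $Z_i$, the overloaded vertices, and the main vertices which are poor or outside $G^*$. This set is $30\sqrt\nu$-thin.

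Let $X_i^0$ contain each vertex of $G$ independently with probability $\delta$, and put $X_i=X_i^0\setminus D_i$. With probability $1-o(1/n)$, the following hold, and we abandon the process otherwise.
\begin{itemize}
\item $X_i$ is $5\delta$-thin and has at most $1.1\delta n$ main vertices of each type.
\item Every vertex of $G^*$ lies in at most $2\delta n$ edges whose tint is in $X_i$.
\item Every main vertex lies in at least $\rho\delta^2n/4$ edges of $Q$ whose other two vertices are in $X_i$.
\end{itemize}
From $G^*$ delete $D_i$, the poor vertices, the forbidden edges, $Q$, and the edges with tints in $X_i$. This leaves a $(\gamma_0/2,2\mu)$-frame. Inside it, enlarge the set of main vertices of $X_i$ to a set $X_i^+$ with exactly $\lceil3\delta n\rceil$ rows and $\lceil3\delta n\rceil$ columns. In the tight case, also bring the number of symbols up to $\lceil3\delta n\rceil$. In the loose case, add $\lceil3\delta n\rceil$ artificial symbols instead. Let $A_i$ be the random absorber for $X_i^+$ in this frame. Let $U_i$ consist of $X_i$, the main vertices of $A_i$, and the tints of $A_i$.

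\begin{claim}\label{cl:plant}
With high probability we obtain edge-disjoint absorbers with the following properties.
\begin{enumerate}[(P1)]
\item Every vertex lies in $O(\delta B_j)$ of the sets $U_i$ with $i\in I_j$.
\item Outside $Y_i$ there are equally many rows and columns and, in the tight case, equally many symbols.
\item For $j\ge2$, $i\in I_{j-1}$ and a main vertex $v$, only $O(\eps\delta B_j)$ edges of the absorbers of stage $j$ contain $v$ and another vertex of $Y_i$.
\item For each main vertex $v$ and label $i$, there is a set $Q(v,i)$ of at least $\rho\delta^2n/5$ edges of $Q$ through $v$ with their other vertices in $X_i$. For each $j$, every edge lies in at most $6\delta^2B_j$ of the sets $Q(v,i)$ with $i\in I_j$.
\item Every set $Z$ of at most $n/K$ tight symbols is spared by all but at most $n^{-\alpha/2}|Z|$ of the absorbers.
\end{enumerate}
\end{claim}
\begin{proof}
(P1) holds because overloaded vertices are avoided. (P2) follows from (c), (d) and the remark after Lemma~\ref{lem:abs}.

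For (P3), note that an absorber has at most $K$ edges at $v$, none of which is expensive. Since $2^x\le1+x$ on $[0,1]$, it multiplies $\Phi(v)$ by at most $1+4\eps/\nu$. By (P1) this happens $O(\delta B_j)$ times. So $c(v,i)\le K\log_2B_{j-1}+O(\eps\delta B_j)=O(\eps\delta B_j)$.

For (P4), omit from $Q(v,i)$ the edges whose other two vertices lie in $X_{i'}^0$ for more than $2\delta^2B_j$ labels $i'\in I_j$. For fixed $v$ and $j$, this happens to different edges independently, each with probability at most $\delta^4$. So with high probability at most $\delta^3n$ edges are omitted, for every $v$ and $j$.

Finally, Lemma~\ref{lem:abs}(ii) holds at each step conditionally on the past. So (P5) fails with probability at most $\sum_{z\ge1}(2n)^z(ne^{-n^\alpha})^{\lceil zn^{-\alpha/2}\rceil}=o(1)$.
\end{proof}

Fix such absorbers from now on.

\subsection{A fractional decomposition}
The matchings will be built in the order $I_J,I_{J-1},\dots,I_1$. Stage $j$ will use its absorbers, a reserve $Q_j\subseteq Q$, a bulk graph $R_j$, and the graph $H_j$ of edges left over from the previous stages. Each edge of $Q$ will be in $Q_j$ with probability about $\delta B_j/n$. We now compute a prediction $h_j(v)$ for the degree of $v$ in $H_j$, and the fraction $b_i(v)$ of the demand of label $i$ at $v$ which should be met from $R_j$.

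For a main vertex $v$, let $m_j(v)=|\{i\in I_j:v\notin Z_i\}|$. Let $g_j(v)$ be the degree of $v$ in the absorbers of stage $j$, plus $\delta B_jd_Q(v)/n$. By (P1), $g_j(v)=O(\delta B_j)$. Put $h_J=0$ and, for $j=J,\dots,1$, define
\begin{align}
b_i(v)&=1-\theta-h_j(v)/B_j+\lambda_i(v)\qquad\text{for $i\in I_j$ and $v\notin Y_i$},\label{eq:b}\\
h_{j-1}(v)&=h_j(v)+g_j(v)+\sum_{i\in I_j}b_i(v)-m_j(v),\label{eq:h}
\end{align}
where $b_i(v)=0$ for $v\in Y_i$. The correction $\lambda_i$ is constant on each type, and is chosen to make $b_i$ consistent. It is zero on the rows, and in the loose case it is also zero on the symbols.

By (c), (d) and \eqref{eq:h}, the sums of $h_j$ which appear in the definition of consistency differ by at most $qn$. With (P2), this gives $\|\lambda_i\|=O((1+\eps\|h_j\|)/B_j)$. Each $v$ lies outside $Y_i$ for $(1-O(\gamma))B_j$ labels $i\in I_j$. Substituting \eqref{eq:b} into \eqref{eq:h} therefore gives $\|h_{j-1}\|\le O(\delta B_j)+O(\gamma)\|h_j\|$. By induction, with $B_0=B$,
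\begin{equation}\label{eq:hbound}
\|h_j\|=O(\delta B_j)\qquad\text{and}\qquad\|\lambda_i\|=O(\eps\delta).
\end{equation}

Next we discard the edges which are not needed. By (b) and \eqref{eq:h}, the consistent function
\[
d_G(v)-\sum_jg_j(v)-\sum_ib_i(v)=d_G(v)-(t-z_v)-h_0(v)
\]
takes values $(1\pm2\zeta)k$. Put weight $k/n$ on every edge outside $Q$ and the absorbers. The weighted degrees differ from this function by at most $4\rho k$. So Claim~\ref{cl:boost} corrects them exactly, keeping the weights in $[0,2k/n]$. Round these weights by Theorem~\ref{thm:BF} and discard the resulting subgraph.

Let $G'$ consist of the edges which are neither discarded nor in an absorber. One more application of Claim~\ref{cl:boost} removes the rounding errors. It gives a weighting of $G'$ of the form
\[
y(e)=1-\frac{\delta t}{n}\mathbf 1_{e\in Q}\pm O(1/n)
\]
with $y(v)=\sum_ib_i(v)$ for every main vertex $v$. Call an edge \emph{admissible} for $i$ if it avoids $Y_i$.

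\begin{claim}\label{cl:frac}
There are weightings $x_1,\dots,x_t$ of $G'$ with $\sum_ix_i=y$ and the following properties. The weight $x_i(e)$ is $(1\pm O(\gamma))/n$ if $e$ is admissible for $i$, and is zero otherwise. Every main vertex $v$ has $x_i(v)=b_i(v)$, and every loose symbol $s$ has $x_i(s)\le1-\gamma/2$.
\end{claim}
\begin{proof}
Let $a(e)$ be the number of labels for which $e$ is admissible. If $e$ has symbol $s$, then $a(e)=t-z_s\pm O(\eps n)$, where $z_s=0$ if $s$ is loose. Start with $x_i(e)=y(e)/a(e)$ on admissible edges.

A loose symbol now has $x_i(s)\le1-\gamma+O(\eps)$. A tight symbol $s\notin Y_i$ has $t-z_s\pm O(\eps n)$ admissible edges, so $x_i(s)=1\pm O(\eps)$. The same estimate holds for a line outside $Y_i$, since it has $(1\pm O(\eps))n$ admissible edges and $\sum_sz_s\le\eps n^2$. So the errors $\beta_i(v)=b_i(v)-x_i(v)$ have maximum size $\|\beta\|=O(\eps)$. Each $\beta_i$ is consistent, and $\sum_i\beta_i=0$.

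Apply Claim~\ref{cl:boost} to $\beta_i$ in $G'-Y_i$ to get $w_i$, and put $w=\sum_iw_i$. Then $\|w\|=O(\|\beta\|)$, and $w(v)=0$ for every main vertex $v$. Add $w_i(e)-w(e)/a(e)$ to $x_i(e)$ for each admissible $e$. This preserves $\sum_ix_i$. The new error at $v\notin Y_i$ is the sum of $w(e)/a(e)$ over the admissible edges at $v$, which is $w(v)/t\pm O(\gamma)\|w\|=O(\gamma)\|\beta\|$. Iterating, the errors tend to zero, while each $x_i(e)$ changes by $O(\eps/n)$ in total. As $\eps=\zeta\gamma$, the bound for loose symbols follows.
\end{proof}

\subsection{Rounding}
Put $p_j(e)=\sum_{i\in I_j}x_i(e)=\Theta(B_j/n)$. Consider placing each edge $e\in G'$ independently into one of the classes $R_1,Q_1,\dots,R_J,Q_J$, with probabilities proportional to $p_j(e)$ for $R_j$ and to $\mathbf 1_{e\in Q}\,\delta B_j/n$ for $Q_j$. The normalizing factor is $1\pm O(1/n)$. For each vertex $v$ and each $j$, we track the following $O(B_j)$ quantities, which we call \emph{tests of level $j$}.
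\begin{itemize}
\item The degrees of $v$ in $R_j$, in $Q_j$, and in $\bigcup_{j'\le j}(R_{j'}\cup Q_{j'})$.
\item For $i\in I_j$, the sum of $B_jx_i(e)/p_j(e)$ over the edges $e\in R_j$ at $v$.
\item For $i\in I_j$, the size of $Q_j\cap Q(v,i)$ if $v$ is main, and the number of edges of $Q_j$ at $v$ with another vertex in $X_i$.
\item For $i\in I_{j-1}$, the number of edges of $Q_j$ at $v$ with another vertex in $Y_i$.
\end{itemize}

\begin{claim}\label{cl:round}
There is an outcome in which every test of level $j$ is within $O(B_j^{2/3})$ of its expectation, for all $j$.
\end{claim}
\begin{proof}
We use repeated splitting with the local lemma, as in~\cite{Alon}. For $\ell=J,\dots,1$, decide which of the undecided edges go into $R_\ell$ and $Q_\ell$, and follow the conditional expectations of the tests. Before step $\ell$, the undecided edges have maximum degree $O(B_\ell)$, by induction using the third degree test of level $\ell$.

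An edge is in a class of index at most $j$ with probability $\Theta(B_j/n)$. So the decision for one edge changes the conditional expectation of a test of level $j\le\ell$ by $O(B_j/B_\ell)$. By Hoeffding's inequality, the total change in step $\ell$ exceeds $B_jB_\ell^{-1/3}$ with probability $\exp(-\Omega(B_\ell^{1/3}))$. Each of these events is independent of all but $O(B_\ell^2)$ others, so we can avoid them all. Finally, $\sum_{\ell\ge j}B_jB_\ell^{-1/3}=O(B_j^{2/3})$.
\end{proof}

\subsection{Finding the matchings}
Suppose that we have found $M_i$ for all labels in the stages above $j$. Let $H_j$ consist of the edges in the absorbers, reserves and bulk graphs of those stages which have not been used. We maintain the following properties, which are trivial for $j=J$, when $H_j$ is empty.
\begin{enumerate}[(I)]
\item $H_j$ is contained in the union of the absorbers of stage $j+1$, the reserve $Q_{j+1}$, and a graph of maximum degree at most $\lceil\delta^2B_{j+1}\rceil$.
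\item Each $M_i$ avoids $Z_i$ and covers all other main vertices, apart from the symbols missed by its completion. Each symbol has been missed $O(1)$ times.
\end{enumerate}

By (I), (P1), (P3) and Claim~\ref{cl:round}, $H_j$ has maximum degree $O(\delta B_j)$. Moreover, for $i\in I_j$, only $O(\eps\delta B_j)$ of its edges at a main vertex have another vertex in $Y_i$.

Let $v$ be a main vertex. The number of edges at $v$ which were not discarded is $\sum_{j'}g_{j'}(v)+\sum_ib_i(v)\pm3$. The stages up to $j$ receive their own terms of this sum, up to an error of $O(B_j^{2/3})$. So, by (II) and \eqref{eq:h},
\begin{equation}\label{eq:H}
d_{H_j}(v)=h_j(v)\pm O(B_j^{2/3}).
\end{equation}

We define a weighted linear $4$-uniform hypergraph $\mathcal H$. Its vertices are the edges of $R_j\cup H_j\cup Q_j$, the pairs $(v,i)$ with $v\in V(G)$ and $i\in I_j$, and $\lceil\delta^2B_j\rceil$ extra copies $v^1,v^2,\dots$ of each $v\in V(G)$. Write $[e,i]=\{e\}\cup\{(v,i):v\in e\}$. Let $V_0$ consist of $R_j\cup H_j$ and the pairs $(v,i)$ with $v$ main and $v\notin Y_i$. There are three kinds of edges.

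\smallskip\noindent\textbf{Postponing edges.} For each $e\in R_j\cup H_j$, spread weight $\delta^3$ evenly over the sets $\{e\}\cup\{v^a:v\in e\}$, where $1\le a\le\lceil\delta^2B_j\rceil$. Each $v^a$ has weighted degree $O(\delta)$.

\smallskip\noindent\textbf{Bulk edges.} For each $e\in R_j\cup H_j$, spread weight $1-\delta^3$ over the sets $[e,i]$ with $i\in I_j$ and $e$ admissible for $i$. Do this in proportion to $x_i(e)$ if $e\in R_j$, and evenly if $e\in H_j$. There are $(1-O(\gamma))B_j$ such labels. By \eqref{eq:b}, \eqref{eq:hbound}, \eqref{eq:H} and Claim~\ref{cl:round}, a pair $(v,i)\in V_0$ receives weight
\[
b_i(v)+h_j(v)/B_j\pm O(\zeta\delta)=1-\theta\pm O(\zeta\delta),
\]
which lies between $1-2\theta$ and $1-\theta/2$. A pair $(s,i)$ with $s$ loose receives at most $1-\gamma/3$, and it receives nothing if $s\in Y_i$.

\smallskip\noindent\textbf{Reserve edges.} For each $(v,i)\in V_0$, bring its weighted degree up to $1$ by spreading weight evenly over the sets $[e,i]$ with $e\in Q_j\cap Q(v,i)$. There are at least $\rho\delta^3B_j/6$ of these, so each has weight $O(\theta/(\delta^3B_j))$. By (P4) and Claim~\ref{cl:round}, each $e\in Q_j$ and each pair $(u,i)$ with $u\in X_i$ lies in $O(\delta^2B_j)$ reserve edges. Their weighted degrees are therefore $O(\theta/\delta)=O(\sqrt\zeta)\le1/2$.

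\smallskip
Each postponing edge and each reserve edge has exactly one vertex in $V_0$. So Corollary~\ref{cor:nibble} applies, with $B_j$ in place of $B$ and with $\xi$ depending only on $\delta$. We obtain edge-disjoint matchings $M_i'$ in $G$, for $i\in I_j$, which cover all main vertices outside $Y_i$ and meet $Y_i$ only in $X_i$. The edges of $R_j\cup H_j$ which they do not use are covered by postponing edges, and so they form a graph of maximum degree at most $\lceil\delta^2B_j\rceil$. This gives (I) for $j-1$.

Let $W_i$ be the set of main vertices of $X_i^+$ not covered by $M_i'$. In the tight case, $W_i$ is balanced by (P2). In the loose case, it has equally many rows and columns, at least $1.9\delta n$ of each, and at most $1.1\delta n$ symbols. We then balance it by adding artificial symbols from $X_i^+$. Let $M_i$ be the union of $M_i'$ and a completion of $W_i$ in $A_i$. This is a matching in $G$, because $A_i$ is rainbow and its tints lie in $Y_i\setminus X_i$.

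It remains to keep the number of misses bounded. Treat the labels one at a time. For each, choose a completion which minimizes the largest number of times that one of its missed tight symbols has been missed before. At any moment, let $Z^{(\ell)}$ be the set of tight symbols missed at least $\ell$ times. For $\ell\ge qK$ we have $|Z^{(\ell)}|\le n/K$. A symbol can be missed for the $(\ell+1)$st time only by an absorber which does not spare $Z^{(\ell)}$. So (P5) gives $|Z^{(\ell+1)}|\le qn^{-\alpha/2}|Z^{(\ell)}|$, and no tight symbol is missed more than $qK+4/\alpha$ times. This gives (II), and completes the proof of Lemma~\ref{lem:core}.\qed

\section{Disjoint transversals}
\subsection{Setting up}
We now prove Theorem~\ref{thm:main}. Apply Lemma~\ref{lem:core} with $\mu=1$ and $\gamma=\zeta$, and let $\eps$, $q$ and $B$ be the resulting constants. Choose
\[
1/C\ll\kappa\ll\lambda\ll\beta_1\ll\beta_2\ll\beta_3\ll\eps,
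\]
with $1/\lambda$ an integer. In this section the implicit constants are absolute.

Put $k=n-t$, so that $k\ge C$. The function $\sur$ is concave and $\sur(n)=0$. So if $k>\kappa n$, we may increase $t$ to $n-\lfloor\kappa n\rfloor$, at the cost of replacing $C$ by $\kappa C/2$. Hence we may assume that $C\le k\le\kappa n$.

Put $u_s=n-n_s$. Call a symbol $s$, and the cells containing it, \emph{wild} if $u_s>\lambda n$.

\subsection{Many wild cells}
Suppose that there are at least $\lambda n^2$ wild cells. Let $\zeta'$ be given by Lemma~\ref{lem:core} for $\mu=1/\lambda$, and put $\gamma_\ell=\min(\lambda,\zeta')(\zeta'/16)^\ell$ for $\ell\ge1$. At most $2n$ symbols are not wild. So for some $\ell\le\lceil16/\zeta'\rceil$, at most $\zeta'n/8$ symbols satisfy $\gamma_{\ell+1}n<u_s\le\gamma_\ell n$. Put $\gamma'=\gamma_\ell$ and $\eps'=\zeta'\gamma'$, and call $s$ tight if $u_s\le\gamma'n$. Then the sum of $u_s$ over the tight symbols is at most $\eps'n^2/4$. There are only boundedly many possibilities for $\gamma'$, so $k$ lies in the range required by Lemma~\ref{lem:core}.

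Take the stages for these parameters. Make $u_s$ tokens for each tight symbol $s$. Give $\lfloor u_sB_j/t\rfloor$ of them to each stage $j<J$, and the rest to stage $J$. Within each stage, deal the tokens to the labels in cyclic order, one symbol after another. Let $Z_i$ be the set of symbols dealt to $i$. Then $z_s=u_s$ for each tight $s$, and (a)--(d) hold in the loose case. The matchings given by Lemma~\ref{lem:core} are $t$ disjoint transversals.

\subsection{Few wild cells}
Now suppose that there are fewer than $\lambda n^2$ wild cells. Call all the other symbols and cells \emph{tight}. Let there be $n-\omega$ tight symbols, and write $\omega^+=\max(\omega,0)$. With sums over the tight symbols, put
\[
u=\sum_su_s\qquad\text{and}\qquad M=\sum_s\min(u_s,k).
\]
There are $\omega n+u$ wild cells. So $u\le2\lambda n^2$, $|\omega|\le2\lambda n$ and $-\omega\le u/n$. The hypothesis says that
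\begin{equation}\label{eq:sur}
\sur(t)=\omega k+M\ge Cn .
\end{equation}
If a line has $w$ wild cells, then $w-\omega$ tight symbols are absent from it. So, for $\beta\ge4\lambda$, at most $4u/(\beta n)$ lines have $\beta n$ or more wild cells.

Call a line or a wild symbol \emph{heavy} if it has at least $\beta_3n$ wild cells. There are at most $\lambda n/\beta_3$ heavy symbols. The number $x$ of heavy lines satisfies $x\le4u/(\beta_3n)\le8\lambda n/\beta_3$. Counting absences from heavy lines gives $\sum_s\min(u_s,x)\ge\beta_3nx/4$, and hence $M\ge\beta_3n\min(k,x)/4$. Also, $u_sk/n\le\lambda\min(u_s,k)$ for each tight $s$. Therefore
\begin{equation}\label{eq:kx}
kx\le32\lambda M/\beta_3^2\qquad\text{and}\qquad-\omega k\le\lambda M .
\end{equation}

Greedily discard $k$ cells from each heavy line, none of them in two heavy lines, so that every vertex $v$ other than a heavy line loses $d_v\le\eps k$ cells. Call the remaining cells \emph{special} if they are wild or lie in a heavy line. We will give each special cell a label so that every label forms a matching. Each heavy line has exactly $t$ special cells, so it will be covered by every label. The difficulty is that the wild cells must be shared out nearly equally.

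\smallskip\noindent\textbf{Classifying the special cells.}
Call a vertex \emph{big} if it lies in at least $\beta_1n$ special cells. Heavy vertices are big, and tight symbols are not. There are at most $8u/(\beta_1n)$ big lines and $17\lambda n/\beta_1$ big vertices. Call a special cell \emph{odd} if it has two big vertices, or if it is a tight cell in a heavy line with fewer than $\beta_2n$ tight special cells. There are at most $5\beta_2u/\beta_3$ odd cells, and at most $2\beta_2n$ at any vertex.

The other special cells at a heavy vertex form its \emph{wild star} and, for a line, its \emph{tight star}. The stars are disjoint. Each nonempty star has at least $\beta_2n/2$ cells, and its only big vertex is its centre. Call the remaining special cells \emph{light}. They are wild and contain no heavy vertex.

Give each heavy vertex an interval of labels, placing these intervals one after another around the cycle $\mathbb Z_t$. For a symbol, the length of the interval is its number of special cells. For a line, it is the size of its wild star.

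\smallskip\noindent\textbf{Assigning labels.}
Say that a label $i\in I_j$ \emph{blocks} a vertex $v$ if $v$ already appears in label $i$. Say also that it blocks $v$ if $v$ is a tight symbol or a non-heavy line which already appears in $\lfloor\eps B_j\rfloor$ labels of $I_j$. A label blocks a cell if it blocks one of its vertices. We never give a cell a label which blocks it. A vertex which appears in $a$ labels is blocked by $O(a/\eps)$ labels. If every label has at most $a$ vertices of some type, then every label blocks $O(a/\eps)$ vertices of that type.

We use the following observation. Suppose that a set $F$ of items is to be labelled, with label $i$ receiving a prescribed quota, where the quotas sum to $|F|$. Suppose that, at all times, the labels blocking any one item have total quota less than $|F|/3$, and every label blocks fewer than $|F|/3$ items. Then all the quotas can be met. Indeed, take a largest partial assignment, and suppose that $e$ is unlabelled and $i$ is below its quota. All labels which do not block $e$ are full, so together they hold more than $2|F|/3$ items. One of these items, $f$, is not blocked by $i$. Move $f$ to $i$ and put $e$ in its place. This gives a larger assignment, a contradiction.

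\emph{Odd cells.} Let $c=\lfloor50\beta_2u/(\beta_3^2n)\rfloor+1$. Label the odd cells greedily, with at most $c$ in each label, and so that a cell with a heavy symbol gets a label in the interval of that symbol. This is possible because the interval has length at least $\beta_3n/2$, at most $\beta_3n/10$ labels are full, and $O(\beta_2n/\eps)$ labels block the cell.

\emph{Light cells.} Let there be $\ell t$ light cells. Each is blocked by $O(\beta_3n/\eps)$ labels. If $\ell<c$, label them greedily with at most $2c$ in each label. Otherwise apply the observation with quotas $\lfloor\ell\rfloor$ and $\lceil\ell\rceil$, noting that a label blocks $O(\ell\beta_3n/\eps)$ light cells. In both cases each label gets $\ell\pm2c$ light cells.

\emph{Stars.} The star of a heavy symbol gets the labels of its interval in which the symbol does not yet appear. For a heavy line, split the labels in which it does not yet appear between its two stars, giving the wild star all those in its interval. Apply the observation to each star with quotas $0$ and $1$, ignoring the centre. Each cell is blocked by $O(\beta_1n/\eps)$ labels. Each label has $O(\lambda n/\beta_3)$ cells, and so blocks $O(\lambda n/(\beta_3\eps))$ cells of the star. Both numbers are much smaller than $\beta_2n$.

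\smallskip
Let $\omega_i$ be the number of wild cells with label $i$, and let $\bar\omega$ be the average of these numbers. The intervals cover all labels equally often, up to one. Label $i$ receives a wild cell from each interval containing it, except for at most $2c$ heavy lines which appear in its odd cells. Its other wild cells are light, or odd, or in one of the $x$ heavy lines. It follows that
\[
\bar\omega-6c\le\omega_i\le\bar\omega+x+4c .
\]

\smallskip\noindent\textbf{Choosing symbols to skip.}
Label $i$ must skip $\sigma_i=\omega_i-\omega-q$ tight symbols in order to satisfy (d). Let $d_{\mathrm w}\le kx$ be the number of discarded wild cells. By \eqref{eq:sur} and \eqref{eq:kx}, and since $M\le u$, the average of the $\sigma_i$ is
\[
\bar\sigma=\frac{\omega k+u-d_{\mathrm w}}{t}-q\ge\frac{\omega^+k+u}{2n}\ge\frac C2 .
\]
Hence $6c\le\bar\sigma/10$ and $x\le8\bar\sigma/\beta_3$. So $0.9\bar\sigma\le\sigma_i=O(\bar\sigma/\beta_3)$ for all $i$. Note also that $\bar\sigma=O(\lambda n)$.

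For each tight symbol $s$, choose an integer $y_s$ with $-\eps k\le y_s\le\min(u_s,\eps k)$, so that
\[
\sum_sy_s=kx-\omega k+qt .
\]
This is possible. The smallest attainable sum is at most $-\eps kn/2$, which is less than $-\omega k$. The largest is at least $\eps M/2$. By \eqref{eq:kx} and \eqref{eq:sur}, the required sum is at most $\eps M/4-\omega^+k+qt\le\eps M/2$.

Make $u_s+d_s-y_s$ tokens for $s$. This number lies between $0$ and $2\lambda n$, and the total number of tokens is exactly $\sum_i\sigma_i$. Treat a token as an item whose only vertex is $s$, and apply the observation with quotas $\sigma_i$. A token is blocked by at most $t/100$ labels. Their total quota is less than $\bar\sigma t/3$, because every other label has quota at least $0.9\bar\sigma$. Each label has $O(\bar\sigma/\beta_3)$ tight symbols, and so it blocks $O(\lambda n\bar\sigma/(\beta_3\eps))<\bar\sigma t/3$ tokens. Thus all the tokens can be labelled.

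\smallskip\noindent\textbf{Completing the transversals.}
Let $G$ consist of the non-heavy lines, the tight symbols, and the cells on these vertices. Let $Z_i$ be the set of vertices of $G$ which appear in the cells or tokens with label $i$. We have $|Z_i|=O(\lambda n/\beta_3)$, so (a) holds by the blocking rule. A line $v$ of $G$ has degree $t-z_v+k-d_v$, and a symbol $s$ of $G$ has degree $t-z_s+k-y_s$. This gives (b).

Suppose that label $i$ has $a_i$ cells. These cover all the heavy lines, so $G$ has $n-a_i$ rows and $n-a_i$ columns outside $Z_i$. Its number of symbols outside $Z_i$ is
\[
(n-\omega)-(a_i-\omega_i)-\sigma_i=n-a_i+q .
\]
So (c) and the tight case of (d) hold. Lemma~\ref{lem:core} gives matchings $M_1,\dots,M_t$ in $G$. Adding the special cells with label $i$ to $M_i$ gives $t$ disjoint transversals. This proves Theorem~\ref{thm:main}.\qed

\subsection{Corollaries and examples}
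Let $C\ge1$ be the constant from Theorem~\ref{thm:main}, and put $C'=3C$. Both corollaries are trivial unless the claimed number of transversals is positive.

\begin{proof}[Proof of Corollary~\ref{cor:eps}]
Let $k=\lceil C/\eps\rceil\le C'/\eps\le\eps n$ and $t=n-k$. Write $\sur(t)=\sum_s(\min(n_s,t)-n_st/n)$. All the terms are nonnegative, and a symbol with $n_s\le(1-\eps)n$ contributes $n_sk/n$. Such symbols occupy at least $\eps n^2$ cells, so $\sur(t)\ge\eps kn\ge Cn$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:m}]
We may assume that $m\ge2n$. We have $\sur(1)=m-n$ and $\sur(n)=0$. By concavity, $\sur(n-k)\ge(m-n)k/n\ge mk/(2n)$. This is at least $Cn$ for $k=\lceil2Cn^2/m\rceil\le C'n^2/m$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $D\subseteq\mathbb Z_n$ be $\{0,\dots,d-1\}$ if $d\le\sqrt n$, and the subgroup of order $d$ otherwise. In the addition table of $\mathbb Z_n$, give distinct new symbols to all $dn$ cells with entries in $D$. Every transversal uses at least $d$ of these cells.

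Suppose that a transversal uses exactly $d$ of them, with original entries $s_1,\dots,s_d$. Then it contains every symbol outside $D$. Its original entries sum to $0$, while the elements of $\mathbb Z_n$ sum to $n/2$. So
\[
s_1+\dots+s_d-\sum_{s\in D}s\equiv n/2\pmod n .
\]
In the first case, the left side is an integer of absolute value at most $d(d-1)/2<n/2$. In the second case, it lies in a subgroup of odd order. Both are impossible. So every transversal uses at least $d+1$ of the new symbols, and there are at most $dn/(d+1)$ disjoint transversals.
\end{proof}

\section{Concluding remarks}
\begin{itemize}
\item We have not determined the best constant in Theorem~\ref{thm:main}. Our proof gives an enormous value, while Proposition~\ref{prop:lower} shows only that $C\ge1$. It is natural to ask whether $m$ symbols always force $n-(1+o(1))n^2/m-O(1)$ disjoint transversals.

\item Our argument always leaves some cells unused, so it gives no full decompositions. Under the hypothesis of Theorem~\ref{thm:MPS} this is unavoidable for every $\eps\le1/2$, by Proposition~\ref{prop:lower}.

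\item Lemma~\ref{lem:abs} uses only that the host is linear and nearly complete. It may be useful in other packing problems in Latin squares where algebraic obstructions rule out the usual absorbers.
\end{itemize}

\end{document}
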